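# The Boolean Bohnenblust–Hille inequality by induction on the number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Defant, Mastyło and Pérez that the Bohnenblust–Hille constants of the Boolean cube are at most $C^{\sqrt{d\log d}}$. The proof gives the stronger bound $28d^4$. It fixes one variable at a time and uses neither hypercontractivity nor random partitions. Beyond calculus and standard convexity inequalities, the only result quoted is Bernstein's inequality for trigonometric polynomials.

## 1. Introduction

Write a function $f:\{\pm1\}^n\to\mathbb R$ as $f(x)=\sum_{S\subseteq[n]}a_S\prod_{i\in S}x_i$. It has degree at most $d$ if $a_S=0$ whenever $|S|>d$. Put
$$p_k=\frac{2k}{k+1}.$$
Let $\mathrm{BH}_d$ be the least constant such that
$$\Big(\sum_S|a_S|^{p_d}\Big)^{1/p_d}\le \mathrm{BH}_d\,\|f\|_\infty$$
for all $n$ and all $f$ of degree at most $d$.

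**Theorem.** *For every $d\ge1$ we have $\mathrm{BH}_d\le 28d^4$ and $\mathrm{BH}_d\le e^{9\sqrt{d\log d}}$. In particular $\mathrm{BH}_d^{1/d}\to1$.*

### Previous results

Blei [3] proved that $\mathrm{BH}_d$ is finite. The main theorem of Defant, Mastyło and Pérez [6] is $\mathrm{BH}_d\le C^{\sqrt{d\log d}}$, the analogue of a bound of Bayart, Pellegrino and Seoane-Sepúlveda [2] on the polytorus. The proof in [6] combines Blei's mixed-norm inequality, hypercontractivity, and a polarization estimate for multi-affine forms derived from an extremal property of Chebyshev polynomials.

In 2026 Pellegrino and Teixeira [10] obtained polynomial growth on the polytorus. Their method was adapted to the cube, with the following bounds:

- $O(d^{27})$, by Ivanisvili [7];
- $O(d^{2.943})$, by Slote, Tseng and Volberg [11];
- $O(d^{5/2}(1+\log d)^3)$, by Barbosa, Núñez-Alarcón, Pellegrino and Raposo [1].

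The last is the best bound known to us, and [7] is the simplest proof known to us. That proof partitions the variables at random and selects balanced bidegrees by Hoeffding's inequality. It then applies a mixed-norm inequality and hypercontractivity, and reassembles the pieces into a contraction for a weighted square function. Eleven low levels are treated separately, by Markov's inequality and the fixed-degree Bohnenblust–Hille inequalities quoted from [6].

### What is new

The contribution is the proof; we do not improve the exponent of [1]. For $k\ge1$ let
$$N_k=N_k(f)=\Big(\sum_{|S|=k}|a_S|^{p_k}\Big)^{1/p_k}.$$
Let $f_{i,\pm}$ be the functions of $n-1$ variables obtained by setting $x_i=\pm1$. For any quantity $G$ depending on a function, put
$$\Delta G=\sum_{i=1}^n\Big(\frac{G(f_{i,+})+G(f_{i,-})}2-G(f)\Big).$$
The new step is the inequality
$$\Delta\big(N_k^{p_k}\big)\ \ge\ (k-1)\,N_{k+1}^{p_k}-(k+1)\,N_k^{p_k}\qquad(k\ge2),\tag{1}$$
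which holds for every $f$. A weighted sum of these inequalities telescopes, and the theorem follows by induction on $n$.

The proof needs no random partition, tail bound, bidegree decomposition, hypercontractivity or previously known case of the theorem. Only levels $1$ and $2$ are estimated directly.

We borrow from [10, 7, 11] the idea of treating all the norms $N_k$ together, with polynomial weights, over a class closed under restrictions. The passage from $k$ to $k+1$ by a mixed-norm inequality is modelled on the multilinear argument of [2].

## 2. Three elementary lemmas

The first lemma is a calculus inequality, related to Bonami's two-point inequality [4].

**Lemma 1.** *Let $1<p<2$, let $a,b_1,\dots,b_m$ be real, and put $r=(\sum_i b_i^2)^{1/2}$. Then*
$$\sum_i\Big(\frac{|a+b_i|^p+|a-b_i|^p}{2}-|a|^p\Big)\ \ge\ (p-1)\,r^p-\Big(1-\frac p2\Big)|a|^p .$$

*Proof.* We may assume $r>0$. Write $b_i=ru_i$, so that $\sum_i u_i^2=1$. Let $F(s)$ be the left side with $su_i$ in place of $b_i$, and let $\tau$ be uniform on $[-1,1]$. The derivative of $|t|^p$ is a primitive of $p(p-1)|t|^{p-2}$, so for $s>0$
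$$F'(s)=p(p-1)\,s\sum_i u_i^2\,\mathbb E|a+su_i\tau|^{p-2}\ \ge\ p(p-1)\,s\,\max(|a|,s)^{p-2}.$$
The inequality is Jensen's for the convex decreasing function $t^{p-2}$, since by symmetry $\mathbb E|a+su_i\tau|=\mathbb E\max(|a|,|su_i\tau|)\le\max(|a|,s)$. As $F(0)=0$, integration gives
$$\frac{F(r)}{p-1}\ \ge\ \int_0^r ps^{p-1}\,ds-\int_0^{|a|}p\big(s^{p-1}-s|a|^{p-2}\big)\,ds=r^p-\Big(1-\frac p2\Big)|a|^p .$$
Since $p-1<1$, the lemma follows. ∎

For a set $T$ of size $k+1$, let $T_j$ be $T$ with its $j$-th smallest element removed. For $|S|=k$ and $1\le j\le k+1$ put
$$r_j(S)=\Big(\sum_{T:\,T_j=S}a_T^2\Big)^{1/2}.$$
The next lemma is a case of Blei's inequality (see [2, Theorem 2.1]). We prove it directly.

**Lemma 2.** *Let $k\ge1$, $p=p_k$ and $Y_j=\sum_{|S|=k}r_j(S)^p$. Then*
$$N_{k+1}^{\,p}\le\frac{Y_1+\dots+Y_{k+1}}{k+1}.$$

*Proof.* If the right side is zero, so is the left. Otherwise scale $f$ so that the right side is $1$. Note that $2-p=p/k$. If $|T|=k+1$ and $a_T\neq0$, the AM–GM inequality for $k+2$ numbers gives
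$$(k+2)\,|a_T|^{p_{k+1}}\ \le\ \sum_{j=1}^{k+1}\frac{a_T^2}{r_j(T_j)^{2-p}}+\prod_{j=1}^{k+1}r_j(T_j)^{p/k}.$$
Sum over these $T$. The first term on the right contributes $\sum_jY_j=k+1$. The second contributes at most
$$\sum_T\prod_j r_j(T_j)^{p/k}\ \le\ \prod_jY_j^{1/k}\ \le\ 1.$$

The last step is AM–GM again. The step before it is the Loomis–Whitney inequality [9], whose proof is as follows. Regard each $r_j$ as a function on $[n]^k$ that vanishes off increasing tuples. Sum over the entries $t_1,\dots,t_{k+1}\in[n]$ of $T$ in turn. Each entry occurs in exactly $k$ factors, so Hölder's inequality moves its sum inside those $k$ factors.

Thus $(k+2)N_{k+1}^{p_{k+1}}\le k+2$, that is, $N_{k+1}\le1$. ∎

The third lemma combines Littlewood's $4/3$ argument [8] with Bernstein's inequality [5, §5.1]: *a real trigonometric polynomial $h$ of degree at most $d$ satisfies $\|h'\|_\infty\le d\|h\|_\infty$.*

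**Lemma 3.** *If $f$ has degree at most $d$, then $N_1\le d\|f\|_\infty$ and $N_2\le4d^2\|f\|_\infty$.*

*Proof.* Assume $\|f\|_\infty\le1$. As a polynomial, $f$ is affine in each variable, so $|f|\le1$ on $[-1,1]^n$. Let $A$ be the symmetric matrix with zero diagonal and $A_{ij}=a_{\{i,j\}}$ for $i\ne j$. For $z\in[-1,1]^n$, apply Bernstein's inequality to $h(\theta)=f(z\sin\theta)$ and to $h'$:
$$\Big|\sum_i a_{\{i\}}z_i\Big|=|h'(0)|\le d,\qquad |z^{\mathsf T}Az|=|h''(0)|\le d^2 .$$
The first bound gives $N_1\le d$.

For $x,y\in\{\pm1\}^n$ we have $x^{\mathsf T}Ay=u^{\mathsf T}Au-v^{\mathsf T}Av$, where $u=(x+y)/2$ and $v=(x-y)/2$. So the second bound gives $\sum_i|(Ay)_i|\le2d^2$.

Let $y$ be uniformly random. Each $Z=(Ay)_i$ satisfies $\mathbb EZ^4\le3(\mathbb EZ^2)^2$, by expanding. Hölder's inequality $\mathbb EZ^2\le(\mathbb E|Z|)^{2/3}(\mathbb EZ^4)^{1/3}$ then gives $(\mathbb EZ^2)^{1/2}\le\sqrt3\,\mathbb E|Z|$. By Lemma 2 with $k=1$,
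$$N_2\le\sum_i\Big(\sum_jA_{ij}^2\Big)^{1/2}\le\sqrt3\;\mathbb E\sum_i|(Ay)_i|\le4d^2.\qquad∎$$

## 3. Proof of the theorem

### Step 1: fixing one variable

We prove (1). Let $k\ge2$ and $p=p_k$. The coefficients of $f_{i,\pm}$ are $a_S\pm a_{S\cup\{i\}}$, for $S\not\ni i$. A set of size $k$ contains $i$ for exactly $k$ values of $i$. Hence
$$\Delta(N_k^p)=-kN_k^p+\sum_{|S|=k}\ \sum_{\substack{T\supset S\\|T|=k+1}}\Big(\frac{|a_S+a_T|^p+|a_S-a_T|^p}2-|a_S|^p\Big).$$
Each $T$ in the inner sum has $T_j=S$ for exactly one $j$. Group the terms according to $j$, and apply Lemma 1 to each of the $k+1$ groups (some may be empty). Since $p-1=\frac{k-1}{k+1}$ and $1-\frac p2=\frac1{k+1}$, we obtain
$$\Delta(N_k^p)\ \ge\ -kN_k^p+\frac{k-1}{k+1}\sum_{j=1}^{k+1}Y_j-N_k^p .$$
Lemma 2 now gives (1).

### Step 2: induction on $n$

Define
$$\Phi(f)=\sum_{k\ge2}U_k,\qquad U_k=\Big(\frac{N_k}{(k-1)^2}\Big)^{p_k}.$$

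**Claim.** *If $f$ has degree at most $d$ and $\|f\|_\infty\le1/(28d^2)$, then $\Phi(f)<1$.*

For $n\le1$ we have $\Phi=0$. Suppose that the claim holds for $n-1$ variables and fails for some $f$ in $n$ variables. After multiplying $f$ by a number in $(0,1]$, we may assume $\Phi(f)=1$. Every $f_{i,\pm}$ satisfies the hypotheses of the claim, so $\Phi(f_{i,\pm})<1$. Therefore
$$\Delta\Phi<0.$$

On the other hand, dividing (1) by $(k-1)^{2p_k}$ gives
$$\Delta U_k\ \ge\ k\Big(1+\frac1{k-1}\Big)^{2p_k-1}\Big(\frac{N_{k+1}}{k^2}\Big)^{p_k}-(k+1)U_k .$$
Since $\Phi(f)=1$, we have $N_{k+1}/k^2\le1$. As $p_k<p_{k+1}$, it follows that $(N_{k+1}/k^2)^{p_k}\ge U_{k+1}$. Also, by Bernoulli's inequality,
$$k\Big(1+\frac1{k-1}\Big)^{2p_k-1}\ \ge\ k+\frac{k(3k-1)}{k^2-1}\ \ge\ k+3-\frac1k\ \ge\ k+\frac52 .$$
Summing over $k\ge2$ (only finitely many terms are nonzero), we get
$$\Delta\Phi\ \ge\ \sum_{k\ge2}\Big[\Big(k+\frac52\Big)U_{k+1}-(k+1)U_k\Big]=\frac12\sum_{k\ge3}U_k-3U_2=\frac{1-7U_2}{2}.$$
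Lemma 3 gives $N_2\le1/7$, so $U_2=N_2^{4/3}\le1/7$. Hence $\Delta\Phi\ge0$. This contradiction proves the claim.

### Step 3: conclusion

If $d=1$, then $\sum_S|a_S|=\|f\|_\infty$. So $\mathrm{BH}_1=1$, and both bounds hold.

Let $d\ge2$, and let $f\ne0$ have degree at most $d$. Scale $f$ so that $\|f\|_\infty=1/(28d^2)$. By the claim, $|a_S|/(|S|-1)^2<1$ whenever $2\le|S|\le d$. Since $p_{|S|}\le p_d$,
$$\sum_{2\le|S|\le d}\Big(\frac{|a_S|}{(d-1)^2}\Big)^{p_d}\ \le\ \sum_{2\le|S|\le d}\Big(\frac{|a_S|}{(|S|-1)^2}\Big)^{p_{|S|}}=\Phi(f)<1 .$$
So the coefficients with $|S|\ge2$ have $\ell_{p_d}$-norm at most $(d-1)^2=28d^2(d-1)^2\|f\|_\infty$. Adding $|a_\varnothing|\le\|f\|_\infty$ and $N_1\le d\|f\|_\infty$ gives
$$\mathrm{BH}_d\le1+d+28d^2(d-1)^2\le28d^4 .$$
Finally, $28d^4\le d^9\le e^{9\sqrt{d\log d}}$ for $d\ge2$. Since $\mathrm{BH}_d\ge1$, we also have $\mathrm{BH}_d^{1/d}\to1$. ∎

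## 4. Remarks

1. For complex-valued $f$, apply the theorem to the real and imaginary parts. This gives the constant $56d^4$.

2. Step 2 uses only that the class of functions is closed under fixing a variable and under multiplication by numbers in $(0,1]$, and that $N_2\le1/7$ on it. It therefore also proves a statement with no hypothesis on the degree. For every $f:\{\pm1\}^n\to\mathbb R$ and every $k\ge2$,
$$N_k(f)\le7(k-1)^2\max_gN_2(g),$$
where $g$ ranges over $f$ and all functions obtained from it by fixing variables to $\pm1$.
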